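\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{definition}{Definition}
\newcommand{\ql}{{\overline{\mathbb Q}_\ell}}
\newcommand{\zl}{{\overline{\mathbb Z}_\ell}}
\newcommand{\fl}{{\overline{\mathbb F}_\ell}}
\newcommand{\Ff}{\mathrm F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fx}{\mathfrak x}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\tfm}{{\widetilde\fm}}
\newcommand{\tfn}{{\widetilde\fn}}
\newcommand{\trho}{{\tilde\rho}}
\newcommand{\Wc}{\mathcal W}
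\newcommand{\Sc}{\mathcal S}
\newcommand{\Su}{\mathcal S_{ur,\psi}}
\newcommand{\Sg}{\mathcal S_{gen,\psi}}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ms}{\mathcal Mult}
\newcommand{\Ho}{\mathrm{Hom}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\cus}{\mathrm{cusp}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\rl}{\mathrm r_\ell}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\De}{\Delta}
\title{Independence of the lift for modular standard modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Droschl attached two $\ell$-modular standard modules of $\mathrm{GL}_n$ to an aperiodic multisegment whose cuspidal lines have more than one element, one by reduction modulo $\ell$ and one by generic extensions. He suggested that the two agree and that the reduction does not depend on the lift. We prove both statements, the second also without aperiodicity. On a supercuspidal line with one element we show that independence fails, and that it is restored by restricting the lifts. This gives, for every irreducible $\ell$-modular representation, a standard module in the space of Whittaker functions which has that representation as its unique irreducible quotient and has the expected Rankin--Selberg $L$-factors.
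\end{abstract}

\section{Introduction}
Let $\Ff$ be a non-archimedean local field whose residue field has $q$ elements, let $\ell\nmid q$ be a prime and write $G_n=\mathrm{GL}_n(\Ff)$. Over $\ql$, each irreducible smooth representation of $G_n$ is the unique irreducible quotient of a standard module. Standard modules embed in the space of Whittaker functions \cite{JS}, and the Rankin--Selberg $L$-factors of arbitrary irreducible representations are defined through them \cite{JPSS}. Over $\fl$, the irreducible representations were classified by Vign\'eras \cite{V2} and M\'inguez--S\'echerre \cite{MS1}, and a Langlands classification of the banal ones was given in \cite{MS3}. Kurinczuk and Matringe constructed modular Rankin--Selberg factors \cite{KM1} and, for generic representations, matched them with the factors of certain parameters $\mathrm C(\pi)$ \cite{KM2}. Droschl \cite{Dro} then proposed two definitions of modular standard modules. In this paper we compare them and extend them to all irreducible representations.

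We keep the notation of \cite{Dro}. The line of a cuspidal $\fl$-representation $\rho$ is the set of its twists by powers of $\nu=|\det|$, and $o(\rho)$ is its cardinality. Let $\Ms$ be the set of multisegments over $\fl$ and $\Ms_\square$ the set of those which only meet lines with $o(\rho)>1$. The aperiodic multisegments $\fm$ parametrize the irreducible representations $\langle\fm\rangle$. One looks for subrepresentations $\Sc(\fm)$ of Whittaker type of the space $\Wc(\psi)$ of Whittaker functions such that, for aperiodic $\fm$ and $\fn$:
\begin{enumerate}
\item[(1)] $L(X,\Sc(\fm),\Sc(\fn))=L(X,\mathrm C(\langle\fm\rangle)\otimes_{ss}\mathrm C(\langle\fn\rangle))$, where $\Sc(\fn)$ is formed with $\psi^{-1}$.
\item[(2)] $\langle\fm\rangle$ is a quotient of $\Sc(\fm)$ and has multiplicity one in it.
\item[(3)] $\Sc(\fm)$ has no other irreducible quotient.
\end{enumerate}
For a lift $\tfm$ of $\fm$ to $\ql$, let $\ol{\Sc_\psi(\tfm)}$ be the reduction of the $\zl$-valued functions in the Whittaker model $\Sc_\psi(\tfm)$ of the $\ell$-adic standard module. Droschl's two candidates are
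\[\Sc_\psi(\fm)=\bigcap_{\tfm}\ol{\Sc_\psi(\tfm)},\qquad \Sg(\fm)=\Wc(\rho_1\times\dots\times\rho_n,\psi).\]
The second is defined for aperiodic $\fm\in\Ms_\square$, written as an iterated generic extension $\fm=\rho_1*\dots*\rho_n$ of cuspidal representations. For such $\fm$ he proves (1) and (2) for $\Sc_\psi$, (2) and (3) for $\Sg$, and $\Sg(\fm)\subseteq\Sc_\psi(\fm)$. He leaves open whether the inclusions $\Sg(\fm)\subseteq\Sc_\psi(\fm)\subseteq\ol{\Sc_\psi(\tfm)}$ are equalities, as examples of small rank suggest. We show that they are.

\begin{main}\label{M1}
Let $\fm,\fn\in\Ms_\square$, aperiodic or not. Then $\Sc_\psi(\fm)=\ol{\Sc_\psi(\tfm)}$ for every lift $\tfm$ of $\fm$, and
\[\Sc_\psi(\fm*\fn)=\Wc(\Sc_\psi(\fm)\times\Sc_\psi(\fn),\psi).\]
If $\fm$ is aperiodic, then $\Sc_\psi(\fm)=\Sg(\fm)$.
\end{main}

The restriction to $\Ms_\square$ cannot simply be dropped. For $G_2$, the following dependence on the lift was observed by Helm \cite{Hel}.

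\begin{main}\label{M2}
Let $\rho$ be supercuspidal with $o(\rho)=1$, and let $\fm$ be an aperiodic multisegment on the line of $\rho$ with at least two segments. Then $\ol{\Sc_\psi(\tfm)}$ depends on $\tfm$, and $\langle\fm\rangle$ is not a subquotient of $\Sc_\psi(\fm)$.
\end{main}

The general case therefore needs another definition. Call a lift \emph{coherent} if the cuspidal representations used to lift any one line are unramified twists of each other. Every multisegment has coherent lifts, and on $\Ms_\square$ all lifts are coherent. Call $\fm$ \emph{separated} if the distinct lines which it meets have their supercuspidal supports on distinct lines. This holds on $\Ms_\square$, and for multisegments on a single line.

\begin{main}\label{M3}
Let $\fm\in\Ms$ and let $\tfm$ be a coherent lift. Among the subrepresentations $V$ of $\ol{\Sc_\psi(\tfm)}$ such that $\ol{\Sc_\psi(\tfm)}/V$ has no irreducible subquotient with cuspidal support $\cus(\fm)$, there is a smallest one, $\Su(\fm)$. Moreover:
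\begin{enumerate}
\item[(a)] $\Su(\fm)$ is of Whittaker type and does not depend on $\tfm$. If $\fm$ is separated, it equals $\ol{\Sc_\psi(\tfm)}$.
\item[(b)] $\Su(\fm*\fn)=\Wc(\Su(\fm)\times\Su(\fn),\psi)$ for all $\fm,\fn\in\Ms$.
\item[(c)] $\Su$ satisfies (1), (2) and (3) for all aperiodic multisegments.
\end{enumerate}
\end{main}

No condition is imposed on $\ell\nmid q$. In particular the theorem covers $\ell=2$ and $q\equiv1\bmod\ell$, where $\Ms_\square$ contains only the empty multisegment.

We now sketch the proof. To a subrepresentation $V$ of $\Wc(\psi)$ we attach a space $D(V)$ of linear forms on a ring of Laurent polynomials, stable under Demazure--Lusztig operators. This space does not see the subquotients of $V$ whose cuspidal support lies on a larger Levi subgroup. We reach them through the integral Bernstein center \cite{HM,FS}, which bounds every degenerate Whittaker space of $V$ from below by the restriction of $D(V)$ to partially symmetric polynomials. We then construct a stable space $E_\fm$, which makes no reference to a lift and is contained in $D(\ol{\Sc_\psi(\tfm)})$. A count of leading terms shows that the subrepresentation it generates is already as large as $\ol{\Sc_\psi(\tfm)}$.

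The functor $D$ is modelled on the description of the Gelfand--Graev representation as a Hecke module by Chan and Savin \cite{CS}. For Hecke parameter $1$ and in characteristic $0$, the spaces $E_\fm$ are the spaces of harmonic polynomials of Bergeron and Garsia \cite{BG}, and our induction on the first variable is a deformation of that of Garsia and Procesi \cite{GP}. The link between generic extensions and Whittaker models is Droschl's idea, and we prove (1) by reducing it to his computation on $\Ms_\square$.

\section{Notations}
\subsection{Representations}
All representations are smooth, and we allow coefficients in $\zl$. The letter $R$ stands for $\ql$ or $\fl$, and a constituent is an irreducible subquotient. We fix $q^{1/2}\in\zl$ and a non-trivial character $\psi\colon\Ff\to\zl^\times$. For a composition $\alpha$ of $n$, let $i_\alpha$ be normalized induction from the upper triangular parabolic subgroup with Levi factor $G_\alpha$, and let $\ol r_\alpha$ be the normalized Jacquet functor of the opposite parabolic subgroup. Then $\ol r_\alpha$ is right adjoint to $i_\alpha$, also over $\zl$ \cite{Dat}.

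Let $\Wh(V)$ denote the $\psi$-coinvariants of a representation $V$ of $G_\alpha$ under the upper unitriangular matrices. We use the following facts, see \cite{BZ}, \cite[III.1]{V1} and \cite[\S3.1]{EH}. The functor $\Wh$ is exact and commutes with direct sums and with change of coefficients. There are natural isomorphisms
\[\Ho(V,\Wc(\psi))\cong\Ho_\zl(\Wh(V),R),\qquad \Wh(i_\alpha U)\cong\Wh(U),\]
where $\Wc(\psi)$ consists of $R$-valued functions. If $\Wh(V)$ and all proper Jacquet modules of $V$ vanish, then $V=0$. Consequently,
\begin{equation}\label{E:cons}
\Wh(\ol r_\alpha V)=0\ \text{ for all }\alpha\quad\Longrightarrow\quad V=0.
\end{equation}
An $R$-representation $\pi$ of finite length is of Whittaker type if $\dim\Wh(\pi)=1$, and then $\Wc(\pi,\psi)$ is its image in $\Wc(\psi)$. We put $\pi_1*\pi_2=\Wc(\pi_1\times\pi_2,\psi)$, an associative product. If $V\subseteq\Wc(\psi)$ is an integral $\ell$-adic standard module, its $\zl$-valued functions form a lattice $V^{en}$ \cite{V4,KM1}. Its reduction $\ol V\subseteq\Wc(\psi)$ has semisimplification $\rl(V)$. Since the isomorphisms above hold over $\zl$, we have $\ol{V_1}*\ol{V_2}\subseteq\ol{V_1*V_2}$.

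We also record a consequence of the Geometric Lemma.
\begin{enumerate}
\item[(C)] The cuspidal support of a constituent of a product $\rho_1\times\dots\times\rho_n$ of cuspidal representations is either $\rho_1+\dots+\rho_n$ or has fewer than $n$ terms.
\end{enumerate}

\subsection{Multisegments}\label{S:mult}
We refer to \cite[\S2]{Dro} for segments, lifts and aperiodicity. On a line with one element, aperiodic means that no segment is repeated $\ell$ times. Let $\lambda(\fm)$ be the partition formed by the lengths of the segments of $\fm$, and let $\trianglerighteq$ be the dominance order. Over $\ql$, if $\tfm=\De_1+\dots+\De_k$ and no segment precedes a later one, then $\Sc_\psi(\tfm)$ is the Whittaker model of $\langle\De_1\rangle\times\dots\times\langle\De_k\rangle$. It is isomorphic to this product by \cite{JS}.

A cuspidal $\fl$-representation $\rho$ has a cuspidal lift $\trho$. The number $f$ of unramified characters fixing $\trho$ depends only on $\rho$, and $o(\rho)$ is the order of $q^f$ in $\fl^\times$ \cite[III]{V1}, \cite[\S5]{MS1}. The number of inertial classes of lifts of $\rho$ is at most the largest power of $\ell$ dividing $q^f-1$, with equality if and only if $\rho$ is supercuspidal (\cite{V3}, see \cite[Th\'eor\`eme 1.2]{Sec}). Hence every $\fm\in\Ms_\square$ is separated and all its lifts are coherent.

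A product of irreducible representations whose cuspidal supports have no line in common is irreducible. In particular $\langle\fm_1+\fm_2\rangle\cong\langle\fm_1\rangle\times\langle\fm_2\rangle$ if $\fm_1$ and $\fm_2$ are aperiodic and have no line in common \cite{MS1,MS2}.

\begin{lemma}\label{L:tri}
Let $\fm$ be aperiodic and let $\tfm$ be a lift. Then $\langle\fm\rangle$ occurs exactly once in $\rl(\Sc_\psi(\tfm))$. If $\fm$ lies on one line, every other constituent with cuspidal support $\cus(\fm)$ is of the form $\langle\fn\rangle$, with $\fn$ aperiodic and $\lambda(\fn)\triangleright\lambda(\fm)$.
\end{lemma}
\begin{proof}
Write $\fm=\De_1+\dots+\De_k$. The same statements for the Zelevinsky parametrization and the product $\mathrm Z(\De_1)\times\dots\times\mathrm Z(\De_k)$ are in \cite[\S9]{MS1}, where it is also shown that this product is the reduction of its analogue for $\tfm$. Aubert duality commutes with $\rl$ and takes that analogue to $\pm[\Sc_\psi(\tfm)]$. By \cite{MS2} and (C), it takes $\mathrm Z(\fn)$ to $\pm\langle\fn\rangle$ plus representations whose cuspidal support has fewer terms. The lemma follows; compare \cite[Lemmas 2.2.2, 2.3.1]{Dro}.
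\end{proof}

\subsection{Generic extensions}\label{S:gen}
Fix $v\in R^\times$. In this subsection and in Section \ref{S:poly}, a segment is a sequence $(z,vz,\dots,v^{l-1}z)$ with $z\in R^\times$. We view a finite multiset $\fs$ in $R^\times$ as a sum of segments of length one, and write $\fs(z)$ for the multiplicity of $z$ in it.

The generic extension product $*$ is associative, see \cite{Rei,DD} and \cite[\S2.4]{Dro}. For $v=1$ it is, for each $z$, the addition of partitions. If $\fs$ is a multiset, $\fs*\fn$ is obtained by putting $z$ in front of the $\fs(z)$ longest segments of $\fn$ which begin with $vz$, for all $z$ at once; empty segments are used if there are too few. For $v\ne1$, the products $z_1*\dots*z_n$ are exactly the aperiodic multisegments \cite{DD}. If $v$ has infinite order, these are all multisegments.

The $c$-th \emph{layer} $\fs_c$ of $\fm$ is the multiset of the $c$-th entries of its segments, counted from the end. If $l$ is the greatest length of a segment, then
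\[\fm=\fs_l*\dots*\fs_1,\qquad v\fs_{c+1}\subseteq\fs_c.\]
Conversely, a sequence satisfying these inclusions is the sequence of layers of its product. For multisets $\fs$ and $\fb$ we have
\begin{equation}\label{E:move}
\fs*\fb=\fa*(\fx+\fb),\qquad\text{where }\fa=\fs\cap v^{-1}\fb,\quad \fx=\fs-\fa.
\end{equation}
Indeed, both sides have the same entries, and on both sides the first entries of the segments of length two form $\fa$.

\section{A polynomial model}\label{S:poly}
\subsection{Stable subspaces}
Let $A_n=R[x_1^{\pm1},\dots,x_n^{\pm1}]$ and let $A_n^*$ be its linear dual. For a composition $\mu$ of $n$, let $A_n^\mu$ be the ring of invariants of the Young subgroup $\Sy_\mu$. With $s_i=(i,i+1)$, put
\[\partial_i=\frac{1}{x_i-x_{i+1}}(1-s_i),\qquad\tau_i=(x_{i+1}-vx_i)\partial_i,\qquad\partial_\mu=\frac1{\prod(x_i-x_j)}\sum_{w\in\Sy_\mu}\mathrm{sgn}(w)w,\]
where the product is over the pairs $i<j$ in a common block of $\mu$. Recall that $A_n$ is free over $A_n^\mu$, that $A_n^\mu$ is a direct summand, and that $(g,h)\mapsto\partial_\mu(gh)$ is a perfect pairing over $A_n^\mu$.

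A subspace of $A_n^*$ is \emph{stable} if it is an $A_n$-submodule and is closed under $\delta\mapsto\delta\tau_i$ for all $i$. For $D\subseteq A_n^*$ and $D'\subseteq A_{n'}^*$, let $D\circ D'$ be the smallest stable subspace of $A_{n+n'}^*$ containing $D\otimes D'$. This product is associative.

For a multiset $\fs$ with $r$ elements let $P_\fs(T)=\prod_{z\in\fs}(T-z)$. Let $I_\fs\subseteq A_r$ be the ideal generated by the coefficients of $\prod_i(T-x_i)-P_\fs(T)$, and let $D_\fs=(A_r/I_\fs)^*$. The $\partial_i$ preserve $I_\fs$, so $D_\fs$ is stable. We have $D_\fs\circ D_\fb\subseteq D_{\fs+\fb}$, so all products of such spaces have finite dimension. By perfectness, $D_{\fs_l}\otimes\dots\otimes D_{\fs_1}$ is generated over $A_n$ by the form
\begin{equation}\label{E:gamma}
h\longmapsto(\partial_\mu h)(\fs_l,\dots,\fs_1),\qquad\mu=(|\fs_l|,\dots,|\fs_1|).
\end{equation}

\begin{definition}
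If $\fm$ has layers $\fs_l,\dots,\fs_1$, we put $E_\fm=D_{\fs_l}\circ\dots\circ D_{\fs_1}$ and write $\gamma_\fm$ for the form \eqref{E:gamma}. Thus $E_\fm$ is the smallest stable subspace containing $\gamma_\fm$.
\end{definition}

\subsection{Associative products}
\begin{lemma}\label{L:exch}
Let $\fa,\fx,\fb$ be multisets with $\fb(vz)\le\fa(z)$ for all $z\in\fx$. Then
$D_\fa\otimes D_{\fx+\fb}\subseteq D_{\fa+\fx}\circ D_\fb$.
\end{lemma}
\begin{proof}
The Demazure--Lusztig operators $T_i=-1-\tau_i$ satisfy the braid relations, and
\[\sum_{w\in\Sy_\mu}T_w=\pm\prod(x_j-vx_i)\cdot\partial_\mu,\]
with $i<j$ in a common block. To see this well-known formula, note that the left side has the right factor $\tau_i$ for each $s_i\in\Sy_\mu$. It is therefore a rational function times $\sum\mathrm{sgn}(w)w$, and one compares the coefficients of the longest element.

Let $a,p,b$ be the sizes of $\fa,\fx,\fb$. Below, $i$ runs through the second and $j$ through the third block of $(a,p,b)$. Put $\Theta=\prod_{i,j}(x_j-vx_i)$. Applying the formula to $(a,p+b)$ and to $(a,p,b)$ gives
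\[\Theta\,\partial_{(a,p+b)}=\pm\partial_{(a,p,b)}Y,\]
where $Y$ is the sum of the $T_w$ over the shortest coset representatives. Moreover $\partial_{(a+p,b)}=\partial'\partial_{(a,p,b)}$, where $\partial'\colon A_n^{(a,p,b)}\to A_n^{(a+p,b)}$ sends $H$ to the sum of the translates of $H/\prod_{m\le a}\prod_i(x_m-x_i)$ under $\Sy_{a+p}/\Sy_{(a,p)}$. We have
\begin{equation}\label{E:res}
\partial'\Big(H\prod_iP_\fa(x_i)\Big)(\fa+\fx,\fb)=\pm H(\fa,\fx,\fb).
\end{equation}
Indeed, this is an identity of Laurent polynomials in the entries of the three multisets, and if these are distinct only one summand survives.

By hypothesis, the greatest common divisor of $P_\fb(vT)$ and $P_{\fa+\fx}(T)$ divides $P_\fa(T)$. Choose $U\in R[T]$ with $U(T)P_\fb(vT)\equiv P_\fa(T)$ modulo $P_{\fa+\fx}(T)$, and put $u=\prod_iU(x_i)$. Let $J$ be the maximal ideal of $A_n^{(a+p,b)}$ at $(\fa+\fx,\fb)$. Then $u\Theta\equiv\pm\prod_iP_\fa(x_i)$ modulo $JA_n$, and hence modulo $JA_n^{(a,p,b)}$.

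Now let $h\in A_n$ be annihilated by $D_{\fa+\fx}\circ D_\fb$, and put $H=\partial_{(a,p+b)}h$. By stability $uYh$ is annihilated as well, so \eqref{E:res} gives
\[0=\partial_{(a+p,b)}(uYh)(\fa+\fx,\fb)=\pm\partial'(u\Theta H)(\fa+\fx,\fb)=\pm H(\fa,\fx+\fb).\]
Thus the generator \eqref{E:gamma} of $D_\fa\otimes D_{\fx+\fb}$ lies in $D_{\fa+\fx}\circ D_\fb$.
\end{proof}

\begin{prop}\label{P:mult}
For all multisegments $\fm$ and $\fn$ we have $E_\fm\circ E_\fn=E_{\fm*\fn}$.
\end{prop}
\begin{proof}
We first show that $D_\fs\circ D_\fb=D_\fa\circ D_{\fx+\fb}$ in the situation of \eqref{E:move}. For $z\in\fx$ we have $\fb(vz)=\fa(z)$, so Lemma \ref{L:exch} gives one inclusion. The automorphism $x_i\mapsto x_{n+1-i}^{-1}$ takes $\tau_i$ to a unit times $\tau_{n-i}$, hence preserves stability. It turns the other inclusion into the lemma for $(\fb^{-1},\fx^{-1},\fa^{-1})$, whose hypothesis holds because $v\fa\subseteq\fb$.

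Now concatenate the sequences of layers of $\fm$ and $\fn$. Whenever two neighbours $(\fs,\fb)$ have $v\fs\not\subseteq\fb$, replace them by $(\fa,\fx+\fb)$. This changes neither the $*$-product of the multisets nor the $\circ$-product of the spaces. Each step moves entries to the right, so the process stops. It stops at the layers of $\fm*\fn$, possibly preceded by empty multisets.
\end{proof}

\subsection{Leading terms}
For $z\in R^\times$ and $j\ge1$, let $\delta_{z,j}\in A_1^*$ be the coefficient of $(x-z)^{j-1}$ in the expansion at $z$. Then $(x-z)\delta_{z,j}=\delta_{z,j-1}$, with $\delta_{z,0}=0$. A \emph{word} is a sequence $w=(w_1,\dots,w_n)$ of pairs $(z,j)$, and we put $\delta_w=\delta_{w_1}\otimes\dots\otimes\delta_{w_n}$. These forms are linearly independent and their span contains every $E_\fm$.

For a stable $D\subseteq A_n^*$, let $F_{z,j}(D)$ be the set of $\beta\in A_{n-1}^*$ such that $D$ contains an element
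\[\delta_{z,j}\otimes\beta+\sum_{i<j}\delta_{z,i}\otimes\beta_i.\]
It is a stable subspace. If at least $j$ segments of $\fm$ begin with $z$, let $\fm^{z,j}$ be obtained by deleting the first entry of the $j$-th longest of them.

\begin{lemma}\label{L:lead}
We have $E_{\fm^{z,j}}\subseteq F_{z,j}(E_\fm)$.
\end{lemma}
\begin{proof}
Let $\fs$ be the multiset of the first entries of the longest segments of $\fm$, and let $\fm'$ be obtained by deleting these entries. Then $E_\fm=D_\fs\circ E_{\fm'}$. Put $r=|\fs|$, $P=P_\fs$, $a=\fs(z)$ and $b=\fs(v^{-1}z)$. We use induction on the number of layers.

Suppose that $j\le a$, so that $E_{\fm^{z,j}}=D_{\fs-z}\circ E_{\fm'}$. The ring $A_r/I_\fs$ is free over $R[x_1]/(P(x_1))$, and its fibre at $z$ is $A_{r-1}/I_{\fs-z}$. Hence $D_\fs$ is free over $R[x_1]/(P(x_1))$ as well, and the kernel $\delta_{z,1}\otimes D_{\fs-z}$ of $x_1-z$ lies in the image of $(x_1-z)^{j-1}$. This says that $D_{\fs-z}\subseteq F_{z,j}(D_\fs)$. Therefore the stable space $F_{z,j}(E_\fm)$ contains $D_{\fs-z}\otimes E_{\fm'}$, as required.

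Suppose that $j>a$ and put $j'=j-a+b$. Among the segments beginning with $z$, the passage from $\fm$ to $\fm'$ removes the $a$ longest ones and adds $b$ new ones, which have maximal length in $\fm'$. Hence $E_{\fm^{z,j}}=D_\fs\circ E_{(\fm')^{z,j'}}$. By induction it suffices to prove
\begin{equation}\label{E:shift}
D_\fs\otimes F_{z,j'}(E_{\fm'})\subseteq F_{z,j}(E_\fm).
\end{equation}
Put $P_1=P(x_1)$ and $P_{t+1}=\partial_tP_t$. Then $P_t$ involves only $x_1,\dots,x_t$, it lies in $I_\fs$ for $t\le r$, and $P_{r+1}=1$. From $\partial_t(P_tH)=P_{t+1}s_t(H)+P_t\partial_tH$ we get, by induction on $t$,
\[\tau_t\cdots\tau_1\big(P(x_1)h\big)\equiv P_{t+1}\prod_{i\le t}(x_{t+1}-vx_i)\cdot h(x_{t+1},x_1,\dots,x_t,x_{t+2},\dots,x_n)\]
modulo $(P_1,\dots,P_t)$, for every $h\in A_n$. For $t=r$ this gives
\begin{equation}\label{E:cauchy}
\tau_r\cdots\tau_1\big(P(x_1)h\big)\equiv P_{v\fs}(x_{r+1})\,h(x_{r+1},x_1,\dots,x_r,x_{r+2},\dots,x_n)\mod I_\fs A_n.
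\end{equation}
Let $\alpha\in D_\fs$ and $\beta=\sum_{i\le j'}\delta_{z,i}\otimes\beta_i\in E_{\fm'}$. By \eqref{E:cauchy}, the element $\eta=(\alpha\otimes\beta)\tau_r\cdots\tau_1$ of $E_\fm$ satisfies
\[P(x_1)\eta=\sum_{i\le j'}(P_{v\fs}\,\delta_{z,i})\otimes\alpha\otimes\beta_i.\]
So does its component in the generalized $z$-eigenspace of $x_1$, which also lies in $E_\fm$. At $z$ the polynomials $P$ and $P_{v\fs}$ vanish to orders $a$ and $b$, and $j'-b=j-a\ge1$. Thus this component is a non-zero multiple of $\delta_{z,j}\otimes\alpha\otimes\beta_{j'}$, plus terms whose first factor is $\delta_{z,i}$ with $i<j$. This proves \eqref{E:shift}.
\end{proof}

Let $N(\lambda,\mu)$ be the number of matrices over $\mathbb Z_{\ge0}$ with row sums $\lambda$ and column sums $\mu$.

\begin{prop}\label{P:count}
Let $\fm$ have $n$ entries and let $\mu$ be a composition of $n$. The restrictions to $A_n^\mu$ of the elements of $E_\fm$ span a space of dimension at least $N(\lambda(\fm),\mu)$.
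\end{prop}
\begin{proof}
Number the segments of $\fm$, and let a segment keep its number when it is shortened. At any stage, order the non-empty segments by decreasing length and break ties by their numbers. Give a segment the \emph{label} $(z,j)$ if it is the $j$-th among those beginning with $z$. Call a word \emph{admissible} if it arises by repeatedly choosing a segment, writing down its current label and deleting its first entry.

For each word $p$ choose a total order $<_p$ on the pairs $(z,j)$. If $p$ is admissible, we require that the labels of the segments which remain after $p$ come first, in the order of these segments. For words of length $n$, write $w'<w$ if $w'_t<_pw_t$, where $t$ is the first place at which they differ and $p=(w_1,\dots,w_{t-1})$. This is a total order. By Lemma \ref{L:lead} and induction on $n$, for each admissible $w$ of length $n$ the space $E_\fm$ contains an element
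\begin{equation}\label{E:triang}
\delta_w+\sum_{w'<w}c_{w'}\delta_{w'}.
\end{equation}

Let $M=(M_{ic})$ be a matrix counted by $N(\lambda(\fm),\mu)$, with rows indexed by the segments. We build an admissible word $w(M)$ block by block. During the $c$-th block, segment number $i$ is to be shortened $M_{ic}$ times. At each step we choose the first segment, in the current order, which still has to be shortened in this block. The word $w(M)$ determines the chosen segments, and hence $M$.

We claim that $w(M)$ is the smallest word in its $\Sy_\mu$-orbit. Consider a step, with prefix $p$. The segments in front of the chosen one are not touched in the rest of the block. Since the others only become shorter, these segments stay in front and keep their labels. None of their labels is therefore written later in the block. So the label written at this step is $<_p$-minimal among the remaining letters of the block, which proves the claim.

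The restriction of $\delta_w$ to $A_n^\mu$ depends only on the $\Sy_\mu$-orbit of $w$, and distinct orbits give linearly independent restrictions. For the latter, choose elements of $A_1$ dual to the finitely many $\delta_{z,j}$ involved, and take orbit sums of their tensor products. Order the orbits by their smallest words. For $w=w(M)$, every $w'$ in \eqref{E:triang} lies in a strictly smaller orbit than $w$. The restrictions of these $N(\lambda(\fm),\mu)$ elements are thus linearly independent.
\end{proof}

\section{Whittaker models}\label{S:whit}
In this section we fix a cuspidal $\fl$-representation $\rho$ of $G_d$ and a lift $\trho$, with $f$ as in Section \ref{S:mult}. Put $\chi_t(g)=t^{\mathrm{val}(\det g)}$. For $z=t^f\in R^\times$, let $\rho_z$ be the twist by $\chi_t$ of $\trho$ or of $\rho$, according as $R=\ql$ or $R=\fl$. Then $\rho_z\nu\cong\rho_{vz}$ with
\[v=q^{-f}.\]
Through $z\mapsto\rho_z$ we identify the multisegments of Section \ref{S:gen} with the multisegments in the inertial class of $\trho$ or $\rho$. We write $\mathbf A_n=\zl[x_1^{\pm1},\dots,x_n^{\pm1}]$.

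\subsection{The Bernstein center}
Let $\mu$ be a composition of $n$. The Bernstein block of $\ql$-representations of $G_{d\mu}$ attached to $\trho^{\otimes n}$ has center $\mathbf A_n^\mu\otimes\ql$ \cite{Ber}. This ring acts on the representation induced from $\rho_{z_1}\otimes\dots\otimes\rho_{z_n}$ by evaluation at $(z_1,\dots,z_n)$. Let $\Cc_\mu$ be the category of all $\zl[G_{d\mu}]$-subquotients of objects of this block, and put $\Cc_n=\Cc_{(n)}$. The functor $\ol r_{d\mu}$ takes $\Cc_n$ to $\Cc_\mu$, and all other $\ol r_\alpha$ vanish on $\Cc_n$. We abbreviate $\Wh_\mu=\Wh\circ\ol r_{d\mu}$.

We need the following result. It is due to Helm and Moss for $p$-adic $\Ff$, and follows for every $\Ff$ from the work of Fargues and Scholze.

\begin{theorem}[{\cite{HM}, \cite[Corollary IX.0.3, Theorem IX.7.4]{FS}}]\label{T:HM}
Let $W_\Ff$ be the Weil group, $a\in\zl[W_\Ff]$ and $0\le j\le N$. The center of the category of smooth $\zl[G_N]$-modules contains an element which acts on each irreducible $\ql$-representation by the $j$-th coefficient of the characteristic polynomial of $a$ on its semisimple Langlands parameter.
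\end{theorem}

\begin{lemma}\label{L:center}
Every element of $\mathbf A_n^\mu$ is induced by an element of the center of the category of smooth $\zl[G_{d\mu}]$-modules. In particular $\mathbf A_n^\mu$ acts naturally on the objects of $\Cc_\mu$.
\end{lemma}
\begin{proof}
We may assume $\mu=(n)$. Let $\phi$ be the parameter of $\trho$. It is integral, and $\chi_t\trho$ has parameter $\phi\otimes t^{\deg}$. The restriction of $\phi$ to the inertia group $I$ is a sum of distinct irreducible representations $\phi_i$, $i\in\mathbb Z/f\mathbb Z$, and an element of degree $j$ takes $\phi_i$ to $\phi_{i+j}$.

Let $I'$ be the kernel of $I\twoheadrightarrow\mathbb Z_\ell$ and let $\theta$ be an irreducible summand of $\phi_0|_{I'}$. Since $\phi(I)/\phi(I')$ is cyclic, each $\phi_i|_{I'}$ is multiplicity free. The degrees of the elements of $W_\Ff$ which fix the class of $\theta$ form a group $j\mathbb Z$. By Clifford theory, $j$ divides $f$, and $\theta$ occurs in $\phi_i$ exactly when $j\mid i$. Put $c=f/j$.

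As $\ell\nmid|\phi(I')|$, the group algebra $\zl[\phi(I')]$ is a product of matrix algebras over $\zl$. Let $\varepsilon$ be a primitive idempotent belonging to $\theta$, and let $w\in W_\Ff$ have degree $j$ and fix $\theta$. The idempotents $\varepsilon$ and $w\varepsilon w^{-1}$ are conjugate, so $uw$ commutes with $\varepsilon$ for some unit $u$ of the group algebra. Lift $\varepsilon u$ to $\zl[I']$ and put $a=\varepsilon uw$. In $\phi$, the element $a$ vanishes on $\ker\varepsilon$, permutes the $c$ lines $\varepsilon\phi_{ij}$ cyclically, and is an automorphism of a lattice in $\varepsilon\phi$. Its characteristic polynomial on $\phi\otimes t^{\deg}$ is therefore $T^{d-c}(T^c-u_0t^f)$, with $u_0\in\zl^\times$.

Theorem \ref{T:HM} now provides the coefficients of $\prod_i(T^c-u_0x_i)$, hence the elementary symmetric polynomials. The determinant of an element of degree $-1$ provides $(x_1\cdots x_n)^{-d/f}$. Together these generate $\mathbf A_n^{(n)}$.
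\end{proof}

\subsection{The universal induced representation}
Let $\Qc'$ be the $\zl[t^{\pm1}]$-span of the functions $\chi_tW$ with $W\in\Wc(\trho,\psi)^{en}$, where $t$ is an indeterminate. Put $x=t^f$, and let $\Qc\subseteq\Qc'$ consist of the functions with values in $\zl[x^{\pm1}]$. The space $\Wc(\trho,\psi)$ is preserved by multiplication with $\chi_\zeta$ for $\zeta^f=1$. Hence it is graded by $\mathrm{val}\circ\det$ modulo $f$, and so is its lattice. It follows that
\begin{equation}\label{E:Q}
\Qc'=\Qc\otimes_{\zl[x^{\pm1}]}\zl[t^{\pm1}],
\end{equation}
and evaluation at the identity gives $\Wh(\Qc)=\zl[x^{\pm1}]$.

Let $\Pc_n=\Qc\times\dots\times\Qc\in\Cc_n$, with $n$ factors. The ring $\mathbf A_n$ acts on it, extending the central action of $\mathbf A_n^{(n)}$. Its fibre at $(z_1,\dots,z_n)\in(R^\times)^n$ is $\rho_{z_1}\times\dots\times\rho_{z_n}$. The module $\Wh(\Pc_n)$ is free of rank one over $\mathbf A_n$, and we fix a generator. Then
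\[\Ho(\Pc_n,\Wc(\psi))=A_n^*.\]
For a subrepresentation $V\subseteq\Wc(\psi)$ and an $A_n$-submodule $D\subseteq A_n^*$, we put
\[D(V)=\Ho(\Pc_n,V)\subseteq A_n^*,\qquad V(D)=\sum_{\delta\in D}\delta(\Pc_n)\subseteq\Wc(\psi).\]
Neither depends on the generator, and $V(D)$ belongs to $\Cc_n$. If $\ev_z$ denotes evaluation at $z=(z_1,\dots,z_n)$, then $V(R\,\ev_z)=\Wc(\rho_{z_1}\times\dots\times\rho_{z_n},\psi)$.

\begin{lemma}\label{L:rep}
For $V\in\Cc_n$ there is a natural $\mathbf A_n$-linear isomorphism $\Ho(\Pc_n,V)\cong\Wh_{(1^n)}(V)$. In particular, $\Ho(\Pc_n,-)$ is exact on $\Cc_n$ and commutes with direct sums.
\end{lemma}
\begin{proof}
By adjunction it is enough to show that, for $U\in\Cc_{(1^n)}$, the map $\Ho(\Qc^{\otimes n},U)\to\Wh(U)$ given by the image of $1\in\mathbf A_n=\Wh(\Qc^{\otimes n})$ is bijective. Morphisms are $\mathbf A_n$-linear by Lemma \ref{L:center}. So the image of a morphism in the kernel is killed by $\Wh$, and vanishes by \eqref{E:cons}.

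Surjectivity is clear for direct sums of copies of $\Qc^{\otimes n}\otimes\ql$, and it passes to quotients. It thus holds on the Bernstein block, of which $\Qc^{\otimes n}\otimes\ql$ is a generator by \eqref{E:Q}. It also passes to submodules $U'\subseteq U$: by injectivity, the morphism attached to an element of $\Wh(U')$ becomes zero in $U/U'$.
\end{proof}

\begin{lemma}\label{L:hecke}
Each operator $\tau_i$ on $\Wh(\Pc_n)=\mathbf A_n$ is induced by an endomorphism of $\Pc_n$.
\end{lemma}
\begin{proof}
Conjugating $\tau_i$ by a unit of $\mathbf A_n$ gives $u\tau_i+h$, with $u\in\mathbf A_n^\times$ and $h\in\mathbf A_n$. So the statement does not depend on the generator, and by functoriality of induction we may assume $n=2$.

By Lemma \ref{L:rep} and the Geometric Lemma, $\mathrm{End}(\Pc_2)$ is free of rank two over $\mathbf A_2$, acting by composition on the left. It acts on $\Wh(\Pc_2)$ by $\mathbf A_2^{(2)}$-linear operators, that is, through $\mathbf A_2\oplus\mathbf A_2\partial_1$. The endomorphisms which kill $1$ form a complement of $\mathbf A_2$, which is free of rank one. Hence the image of $\mathrm{End}(\Pc_2)$ is $\mathbf A_2\oplus\mathbf A_2\,g\partial_1$ for some $g\in\mathbf A_2$. By exactness,
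\[D(V(D))=D+Dg\partial_1\]
for every submodule $D\subseteq A_2^*$. Taking $D=R\,\ev_{(y,z)}$, we see that $g(y,z)\ne0$ whenever $\rho_y\times\rho_z$ embeds in $\Wc(\psi)$. Over $\ql$ this is the case unless $z=vy$ \cite{Zel}. Over $\fl$ it is the case if $\rho_y$ and $\rho_z$ lie on different lines. Therefore $g$ is a unit of $\mathbf A_2$ times $(x_2-vx_1)^a$ for some $a\ge0$, and it remains to show that $a\le1$.

Suppose that $a\ge2$. Over $\ql$, let $D$ be the dual of $A_2/(x_1x_2-v,(x_1-1)^2)$. Then $Dg\partial_1=0$, so $D(V(D))=D$. The Jacquet module of $V(D)$ thus has two constituents, both $\trho\otimes\trho\nu$. So $V(D)$ is an extension of the essentially square-integrable representation $\langle[0,1]_\trho\rangle$ by itself. It has a central character, because $x_1x_2$ acts by a scalar. Such an extension splits: after identifying $\ql$ with $\mathbb C$ and twisting, it is square-integrable by Casselman's criterion, hence unitarizable. This contradicts the uniqueness of the Whittaker model.
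\end{proof}

It follows that $D(V)$ is always stable, and that $V(D)$ does not change if $D$ is replaced by the stable subspace it generates. If $V(D)$ and $V(D')$ are of Whittaker type, the naturality of $\Wh\circ i_\alpha\cong\Wh$ therefore gives
\begin{equation}\label{E:prod}
V(D)*V(D')=V(D\otimes D')=V(D\circ D').
\end{equation}

\begin{lemma}\label{L:bound}
Let $V\subseteq\Wc(\psi)$ be an $R$-subrepresentation which belongs to $\Cc_n$. Then $\dim\Wh_\mu(V)$ is at least the dimension of the space of restrictions of $D(V)$ to $A_n^\mu$, provided the former is finite.
\end{lemma}
\begin{proof}
Put $U=\ol r_{d\mu}V$. The counit $i_{d\mu}U\to V\subseteq\Wc(\psi)$ corresponds to a linear form $\xi$ on $\Wh(U)$. By Lemma \ref{L:center} we have a linear map $A_n^\mu\to\Wh(U)^*$, $h\mapsto\xi h$. If $\xi h=0$, the composite of the counit with $i_{d\mu}(h)$ vanishes, so $hU=0$ by adjunction. Then $h$ kills
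\[D(V)=\Ho(\Pc_{\mu_1}\otimes\Pc_{\mu_2}\otimes\cdots,U),\]
and $\delta(h)=(h\delta)(1)=0$ for all $\delta\in D(V)$. So the restrictions all factor through the image of $A_n^\mu$ in $\Wh(U)^*$.
\end{proof}

\section{Standard modules}
\subsection{Standard modules over \texorpdfstring{$\ql$}{Ql}}
\begin{lemma}\label{L:ql}
If $\tfm$ is a multisegment in the inertial class of $\trho$, then $\Sc_\psi(\tfm)=V(E_\tfm)$ and $\dim\Wh_\mu(\Sc_\psi(\tfm))=N(\lambda(\tfm),\mu)$ for all $\mu$.
\end{lemma}
\begin{proof}
We recall from \cite[\S4.1]{Dro} that $\sigma*\Sc_\psi(\tfn)=\Sc_\psi(\sigma*\tfn)$ for cuspidal $\sigma$. Indeed, arrange the segments of $\tfn$ on the line of $\sigma$ so that their first entries $\sigma\nu^a$ have non-increasing $a$. Then $\sigma$ commutes with the factors on other lines and with those with $a\ge2$. If there are segments with $a=1$, put the longest one $\De$ first, and use the surjection $\sigma\times\langle\De\rangle\to\langle\sigma*\De\rangle$. The new factor commutes with the remaining ones with $a=1$, and we reach an arranged form of $\sigma*\tfn$.

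Now write $\tfm=z_1*\dots*z_n$. Then $\Sc_\psi(\tfm)=V(E_{z_1}\circ\dots\circ E_{z_n})=V(E_\tfm)$ by Proposition \ref{P:mult}. The dimension is given by the Geometric Lemma, since the non-zero Jacquet modules of the $\langle\De\rangle$ are irreducible and generic.
\end{proof}

\subsection{Standard modules over \texorpdfstring{$\fl$}{Fl}}\label{S:fl}
We first treat a single line.

\begin{theorem}\label{T:line}
Let $\rho$ be any cuspidal $\fl$-representation and let $\fm$ lie on its line. The representation $V_\fm=V(E_\fm)$ depends only on $\fm$, and $V_\fm=\ol{\Sc_\psi(\tfm)}$ for every coherent lift $\tfm$. Moreover $D(V_\fm)=E_\fm$ has dimension $N(\lambda(\fm),(1^n))$, and $V_\fm*V_\fn=V_{\fm*\fn}$ for $\fn$ on the same line.
\end{theorem}
\begin{proof}
Given $\tfm$, choose the lift $\trho$ of Section \ref{S:whit} in the inertial class used by $\tfm$. The entries of $\tfm$ then lie in $\zl^\times$ and reduce to those of $\fm$. By \eqref{E:gamma}, the form $\gamma_\tfm$ is $\zl$-valued on $\mathbf A_n$ and reduces to $\gamma_\fm$. By Lemma \ref{L:ql} it maps $\Pc_n$ into $\Sc_\psi(\tfm)^{en}$. Hence
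\[V_\fm=\gamma_\fm(\Pc_n)\subseteq\ol{\Sc_\psi(\tfm)}.\]
Since $\Wh_\mu$ is exact and commutes with change of coefficients, Lemma \ref{L:ql} bounds $\dim\Wh_\mu(\ol{\Sc_\psi(\tfm)})$ from above. Since $E_\fm\subseteq D(V_\fm)$, Proposition \ref{P:count} and Lemma \ref{L:bound} bound $\dim\Wh_\mu(V_\fm)$ from below. Together,
\[N(\lambda(\fm),\mu)\le\dim\Wh_\mu(V_\fm)\le\dim\Wh_\mu(\ol{\Sc_\psi(\tfm)})\le N(\lambda(\fm),\mu).\]
So every $\Wh_\mu$ kills $\ol{\Sc_\psi(\tfm)}/V_\fm$, which vanishes by \eqref{E:cons}. The case $\mu=(1^n)$ gives the claim on $D(V_\fm)$. The product formula follows from \eqref{E:prod} and Proposition \ref{P:mult}.

It remains to see that $V_\fm$ does not depend on $\trho$. Let $B=\fl[t_1^{\pm1},\dots,t_n^{\pm1}]$, which is free over $A_n$ through $x_i=t_i^f$. By \eqref{E:Q},
\begin{equation}\label{E:family}
\Pc_n\otimes_{\mathbf A_n}B=\chi_{t_1}\rho\times\dots\times\chi_{t_n}\rho.
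\end{equation}
Let $I\subseteq A_n$ be the ideal annihilated by $E_\fm$. Then $V_\fm$ is the sum of the images of the maps from \eqref{E:family} to $\Wc(\psi)$ given by the linear forms on $B/IB$. This description involves only $\rho$, $f$ and $\fm$.
\end{proof}

Now let $\fm=\fm_1+\dots+\fm_r$ be the decomposition of an arbitrary multisegment according to lines. Put $\alpha=(\deg\fm_1,\dots,\deg\fm_r)$ and
\[\Pi=V_{\fm_1}\times\dots\times V_{\fm_r},\qquad V_\fm=\Wc(\Pi,\psi).\]
By (C), a constituent of $\Pi$ with cuspidal support $\cus(\fm)$ is a product $\pi_1\times\dots\times\pi_r$, where $\pi_i$ is a constituent of $V_{\fm_i}$ with cuspidal support $\cus(\fm_i)$. If $\fm$ is separated, every constituent of $\Pi$ is a product of constituents of the $V_{\fm_i}$. In both cases we use that these products are irreducible.

\begin{lemma}\label{L:geo}
Let $\pi_i$ and $\pi_i'$ be constituents of $V_{\fm_i}$. Assume that $\fm$ is separated, or that $\cus(\pi_i')=\cus(\fm_i)$ for all $i$. Then $\bigotimes\pi_i'$ occurs in $\ol r_\alpha(\pi_1\times\dots\times\pi_r)$ once if $\pi_i'\cong\pi_i$ for all $i$, and otherwise not at all.
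\end{lemma}
\begin{proof}
We must show that $\bigotimes\pi_i'$ occurs in no term of the Geometric Lemma other than $\bigotimes\pi_i$. If it did, there would be a decomposition $\cus(\fm)=\sum\mathfrak c_i$, different from $\sum\cus(\fm_i)$, such that $\pi_i'$ is a constituent of the product of the members of $\mathfrak c_i$. In the separated case this contradicts the uniqueness of the supercuspidal support \cite{MS1}. In the other case (C) gives $|\cus(\fm_i)|\le|\mathfrak c_i|$ for all $i$. These must be equalities, so $\mathfrak c_i=\cus(\fm_i)$ by (C), again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{M3}, except for (c)]
We show that $V_\fm$ is the required smallest subrepresentation. We have $\Sc_\psi(\tfm)=\Sc_\psi(\tfm_1)*\dots*\Sc_\psi(\tfm_r)$. By Theorem \ref{T:line} it follows that $V_\fm\subseteq\ol{\Sc_\psi(\tfm)}$ and $[\Pi]=[\ol{\Sc_\psi(\tfm)}]$. So $\ol{\Sc_\psi(\tfm)}/V_\fm$ has the same constituents as the kernel $K$ of $\Pi\to V_\fm$.

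The adjoint map $\bigotimes V_{\fm_i}\to\ol r_\alpha V_\fm$ is injective. Otherwise it would kill the socle, which is the tensor product of the generic socles of the $V_{\fm_i}$, and $\Wh(K)$ would be non-zero. Let $\pi_i'$ be as in Lemma \ref{L:geo}. By that lemma, $\bigotimes\pi_i'$ has the same multiplicity in $\ol r_\alpha\Pi$ as in $\bigotimes V_{\fm_i}$. It therefore does not occur in $\ol r_\alpha K$, and $\pi_1'\times\dots\times\pi_r'$ does not occur in $K$. Thus $K$ has no constituent with cuspidal support $\cus(\fm)$, and $K=0$ if $\fm$ is separated.

On the other hand, $V_{\fm_i}$ is a quotient of $\Pc_{n_i}\otimes_{\mathbf A_{n_i}}E_{\fm_i}$. So $V_\fm$ is a quotient of a representation filtered by products of the members of $\cus(\fm)$, and each of its irreducible quotients has cuspidal support $\cus(\fm)$. If $V$ is as in the theorem, it follows that $V_\fm/(V_\fm\cap V)=0$. Hence
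\[\Su(\fm)=V_\fm=V_{\fm_1}*\dots*V_{\fm_r},\]
which proves (a). It also shows that factors on different lines commute under $*$. So (b) follows from Theorem \ref{T:line}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{M1}]
By Section \ref{S:mult}, Theorem \ref{M3}(a) gives $\ol{\Sc_\psi(\tfm)}=\Su(\fm)$ for every lift of $\fm\in\Ms_\square$. Thus $\Sc_\psi=\Su$ on $\Ms_\square$, and the product formula is Theorem \ref{M3}(b). If $\fm=\rho_1*\dots*\rho_n$, it gives $\Sc_\psi(\fm)=\Wc(\rho_1\times\dots\times\rho_n,\psi)=\Sg(\fm)$.
\end{proof}

\begin{rem}
If $\fm$ is not separated, $\Su(\fm)$ can be smaller than $\ol{\Sc_\psi(\tfm)}$. Let $\ell\ne2$ divide $q+1$, let $\sigma$ be the cuspidal constituent of $1\times\nu$, and take $\fm=[0,1]_1+[0,0]_\sigma$. Then $\Pi$ contains $\sigma\times\sigma$. Its Jacquet module has length two, while that of its Whittaker model $V_{[0,1]_\sigma}$ has length one. So $K\ne0$.
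\end{rem}

\subsection{L-factors of standard modules}
Write $\fm=\fm_b+\fm_{nb}$, where $\fm_b\in\Ms_\square$ and $\fm_{nb}$ lies on lines with one element. For aperiodic $\fm$ and $\fn$ put
\[L_0=L(X,\Sc_\psi(\fm_b),\Sc_{\psi^{-1}}(\fn_b)),\]
to be read as $1$ if $\fm_b$ or $\fn_b$ is empty. By \cite[\S1, \S4.3]{Dro}, $L_0$ equals the right side of property (1), and it is the reduction of $L(X,\Sc_\psi(\tfm_b),\Sc_{\psi^{-1}}(\tfn_b))$ for any lifts. Property (1) for $\Su$ is therefore the following statement.

\begin{theorem}\label{T:L}
For aperiodic $\fm$ and $\fn$ we have $L(X,\Su(\fm),\Sc_{ur,\psi^{-1}}(\fn))=L_0$.
\end{theorem}
\begin{proof}
Let $\rho_1,\dots,\rho_c$ be the members of $\cus(\fm_{nb})$, grouped by lines, and write $\Sc_\psi(\fm_b)=\Wc(\sigma_1\times\dots\times\sigma_a,\psi)$ by Theorem \ref{M1}. Primes will denote the same objects for $\fn$. On a line with one element, the spaces $E$ contain $\ev_{(1,\dots,1)}$. So $\Su(\fm)$ contains the Whittaker model of $\rho_1\times\dots\times\rho_c\times\sigma_1\times\dots\times\sigma_a$. Now $L(X,\pi_2,\pi')^{-1}$ divides $L(X,\pi_1\times\pi_2,\pi')^{-1}$, see \cite[Proposition 4.7]{KM1} or \cite[Proposition 3.2, Lemma 3.3.3]{Dro}. Applying this on both sides shows that $L_0$ lies in the ideal spanned by the Rankin--Selberg integrals. It remains to show that $L_0^{-1}$ times any such integral is a Laurent polynomial.

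Over $B=\fl[t_1^{\pm1},\dots,t_c^{\pm1}]$ consider the family
\[\chi_{t_1}\rho_1\times\dots\times\chi_{t_c}\rho_c\times\Sc_\psi(\fm_b).\]
Its space $\Wh$ is free of rank one, so it has $B$-valued Whittaker functions $W$. By \eqref{E:family}, $\Su(\fm)$ is spanned by functions $\delta\circ W$ with $\delta\in B^*$. The Rankin--Selberg integrals $I$ of $W$ and $W'$ lie in $(B\otimes B')((X))$, and each coefficient is a finite sum. As we may apply $\delta\otimes\delta'$ to the coefficients, it suffices to show that $L_0^{-1}I$ lies in $C=(B\otimes B')[X^{\pm1}]$.

Let $Q$ be the product of the polynomials $L(X,\chi_{t_i}\trho_i,\chi_{t_j'}\trho_j')^{-1}$, for fixed lifts $\trho_i,\trho_j'$. Each non-trivial factor has the form $1-u(t_it_j'X)^e$, with $u\in\zl^\times$ and $e\ge1$. We claim that
\begin{equation}\label{E:den}
QL_0^{-1}I\in C\qquad\text{and}\qquad Q_0I\in C\ \text{ for some non-zero }Q_0\in\fl[X].
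\end{equation}
Since $Q$ and $Q_0$ are coprime in the factorial ring $C$, this implies the theorem.

For the first claim, lift the two families to $\zl$, using $\Sc_\psi(\fm_b)=\ol{\Sc_\psi(\tfm_b)}$, and lift the data defining $I$. Multiply the lifted integral by $Q\cdot L(X,\Sc_\psi(\tfm_b),\Sc_{\psi^{-1}}(\tfn_b))^{-1}$. By \cite[Theorem 3.1]{JPSS}, the result specializes to a Laurent polynomial at every $\ql$-point. As $\ql$ is uncountable, there is a point at which none of its non-zero coefficients vanishes. So it is a Laurent polynomial, and we reduce it modulo $\ell$.

For the second claim, replace $\Sc_\psi(\fm_b)$ by $\chi_{u_1}\sigma_1\times\dots\times\chi_{u_a}\sigma_a$ with new indeterminates $u_i$, and do the same for $\fn_b$. Let $Q_0$ be the product of the polynomials $L(X,\chi_{u_i}\sigma_i,\chi_{u_j'}\sigma_j')^{-1}$; these are the reductions of their $\ell$-adic analogues \cite{KM1}. The argument above shows that $QQ_0I$ is a Laurent polynomial for the integrals $I$ of the larger families. At a Zariski dense set of $\fl$-points both families are irreducible and generic. For generic representations, the $L$-factor depends only on the banal parts and is inductive, by the main results of \cite{KM1}. So $Q_0I$ is a Laurent polynomial at these points. The extreme coefficients of $Q$ are units, so we may divide $QQ_0I$ by $Q$ with remainder. The remainder vanishes on a dense set and is therefore zero. Setting all $u_i$ and $u_j'$ equal to $1$ completes the proof of \eqref{E:den}.
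\end{proof}

\subsection{Quotients of standard modules}
The next theorem completes the proof of Theorem \ref{M3}.

\begin{theorem}\label{T:quot}
Let $\fm\in\Ms$ be aperiodic. Then $\langle\fm\rangle$ is the unique irreducible quotient of $\Su(\fm)$ and has multiplicity one in it.
\end{theorem}
\begin{proof}
The multiplicity is given by Lemma \ref{L:tri}. Let $\pi$ be an irreducible quotient of $V_\fm=\Su(\fm)$. We have seen that $\cus(\pi)=\cus(\fm)$.

Assume first that $\fm$ lies on the line of $\rho$, and suppose that $\pi\not\cong\langle\fm\rangle$. By Lemma \ref{L:tri} and Theorem \ref{T:line}, $\pi=\langle\fn\rangle$ is a constituent of $V_\fn$, where $\kappa=\lambda(\fn)$ strictly dominates $\lambda=\lambda(\fm)$. By Lemma \ref{L:rep}, $H=\Ho(\Pc_n,\pi)$ is a quotient of $E_\fm$ and a subquotient of $E_\fn$, as a module over $\mathrm{End}(\Pc_n)$.

Let $o(\rho)>1$. Then $\fm=z_1*\dots*z_n$ and $V_\fm=\ev_z(\Pc_n)$. The image of $\ev_z$ in $H$ is non-zero, so $z$ is an eigenvalue of $A_n$ on $E_\fn$. The eigenvectors in $A_n^*$ for $z$ are the multiples of $\ev_z$. Hence $\ev_z\in E_\fn$ and $E_\fm\subseteq E_\fn$. Comparing dimensions gives $n!/\prod\lambda_i!\le n!/\prod\kappa_i!$, which is impossible for $\kappa\triangleright\lambda$.

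Let $o(\rho)=1$. Then $v=1$ in $\fl$ and $s_i=1+\tau_i$, so by Lemma \ref{L:hecke} the group $\Sy_n$ acts compatibly on $E_\fm$, $E_\fn$ and $H$. All entries of $\fm$ equal $1$, and the sizes of its layers are the column lengths of $\lambda$. For a layer of size $r$, the form \eqref{E:gamma} is
\[\pm\sum_{w\in\Sy_r}\mathrm{sgn}(w)\,\delta_{1,w(1)}\otimes\dots\otimes\delta_{1,w(r)}.\]
Thus $\gamma_\fm$ is, up to sign, a polytabloid in the permutation module $\mathsf M^\lambda$ spanned by the words which contain each letter $(1,j)$ exactly $\lambda_j$ times. It generates the Specht module $\mathsf S^\lambda$. As $\fm$ is aperiodic, $\lambda$ is $\ell$-regular. By \cite[\S\S11--12]{Jam}, $\mathsf S^\lambda$ has a unique simple quotient $\mathsf D^\lambda$, and $\mathsf D^\lambda$ occurs in $\mathsf M^\kappa$ only if $\lambda\trianglerighteq\kappa$. The image of $\gamma_\fm$ in $H$ is non-zero, so $\mathsf D^\lambda$ occurs in $E_\fn$.

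To get a contradiction, we check that each composition factor of $E_\fn$ occurs in $\mathsf M^\kappa$. Apply Section \ref{S:poly} over $\ql$ with $v=1$, to a multisegment $\hat\fn$ with segments $(y_i,\dots,y_i)$ of lengths $\kappa_i$, where the $y_i\in\zl$ are distinct and reduce to $1$. The evaluations at the arrangements of its entries span a stable subspace, which is the permutation module of type $\kappa$ and contains $\gamma_{\hat\fn}$. The forms in it which are $\zl$-valued on $\mathbf A_n$ make up a lattice. Its reduction is a stable subspace containing $\gamma_\fn$, hence $E_\fn$, and has the composition factors of $\mathsf M^\kappa$. This settles the case of one line.

In general, with the notation of Section \ref{S:fl}, we have $\pi\cong\pi_1\times\dots\times\pi_r$, and by adjunction there is a non-zero map $\bigotimes V_{\fm_i}\to\ol r_\alpha\pi$. By the case of one line, its image has the quotient $\bigotimes\langle\fm_i\rangle$. Lemma \ref{L:geo} gives $\pi_i\cong\langle\fm_i\rangle$ for all $i$, so $\pi\cong\langle\fm\rangle$.
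\end{proof}

We end with the lifts which are not coherent.

\begin{proof}[Proof of Theorem \ref{M2}]
Let $\fm$ have $k\ge2$ segments; all of them begin with $\rho$. By Section \ref{S:mult}, $\rho$ has lifts $\trho$ and $\trho'$ in different inertial classes. By Lemma \ref{L:center}, the center of the category of smooth $\zl[G_d]$-modules has an element $\zeta$ which acts on the twists of $\trho$ by $x$. On the twists of $\trho'$ it acts by some $h\in\zl[x^{\pm1}]$. Both families reduce to the twists of $\rho$, so $h$ reduces to $x$. By Hensel's lemma we may replace $\trho'$ by a twist, still lifting $\rho$, on which $\zeta$ acts by $1$.

Choose a lift $\tfm$ whose segments begin with $\trho'$, $\trho$ and $k-2$ further distinct unramified twists of $\trho$. These $k$ representations are pairwise non-isomorphic, so the filtration of $\ol r_{(d,nd-d)}\Sc_\psi(\tfm)$ given by the Geometric Lemma splits. On its $k$ summands, $\zeta\otimes1$ acts by scalars which reduce to $1$, and two of these scalars are equal. Hence $(\zeta\otimes1-1)^{k-1}$ kills $\ol r_{(d,nd-d)}\ol{\Sc_\psi(\tfm)}$.

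This element does not kill $\ol r_{(d,nd-d)}V_\fm$. Indeed, it acts on $D(V_\fm)=E_\fm$ as $(x_1-1)^{k-1}$, and $F_{1,k}(E_\fm)\ne0$ by Lemma \ref{L:lead}. So $\ol{\Sc_\psi(\tfm)}$ does not contain $V_\fm$, which is the reduction attached to the coherent lifts. In particular $\Sc_\psi(\fm)$ is a proper subrepresentation of $V_\fm$, and by Theorem \ref{T:quot} it does not have $\langle\fm\rangle$ as a constituent.
\end{proof}

\end{document}
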